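\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\par\medskip}
\def\Z{{\bf Z}}
\def\Fermi{V_{\rm Fermi}}
\def\ha{\tfrac12}

\title{Improved Bounds for the Minimal Weight of\\
Self-Dual Vertex Operator Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ohn's bound $\mu\leq\left[\frac{c}{24}\right]+1$ for the minimal weight of a
self-dual vertex operator superalgebra of central charge $c$ is sharpened for
superalgebras with nonzero odd part. For $c\neq\ha$, $23\ha$, it is shown to hold
for the even subalgebra alone. The smaller bound
$\mu\leq\left[\frac{c}{24}\right]+\ha$ is proven for every $c$ divisible by $24$,
which answers a question of H\"ohn. It is also proven for all sufficiently large
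$c\equiv\ha\pmod{24}$ and for infinitely many $c$ in each of $21$ further residue
classes modulo $24$. The main new tool is a lower bound for the conformal weight
of the shadow, obtained from a four-point function.
\end{abstract}

\section{Introduction}

The minimal weight $\mu(V)$ of a vertex operator superalgebra
$V=V_{(0)}\oplus V_{(1)}$ is the least positive degree of a Virasoro highest weight
vector. It plays the role of the minimal distance of a code or the minimal norm of
a lattice. Self-dual examples for which it is large are of interest in
three-dimensional gravity~\cite{Wi}. For self-dual $V$ of central charge
$c\neq 23\ha$, H\"ohn (\cite{Ho08}, Thm.~1) obtained the bound
\begin{equation}\label{old}
\mu(V)\leq\left[\frac{c}{24}\right]+1,
\end{equation}
the analogue of the bound of Rains and Sloane for unimodular lattices~\cite{RS}.
He asked whether for $c$ divisible by $24$ equality forces $V_{(1)}=0$, and he
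verified this for $c\leq 96$. For lattices, the corresponding statement is due to
Gaulter~\cite{Ga}. Its proof needs a lower bound for the norms in the shadow, and
the lack of such a bound for superalgebras was named in~\cite{Ho08} as the obstacle.

Since then, the range $c\leq 24$ has been classified up to a uniqueness question
for the shorter Moonshine module~\cite{HM}. Lin and Pei~\cite{LP} have argued
against equality in~(\ref{old}) for many self-dual vertex operator algebras,
assuming a conjecture on topological modular forms; see~\cite{Yo} for a related
conditional result with supersymmetry. We know of no unconditional improvement
of~(\ref{old}) for infinitely many central charges.

\medskip

Throughout this paper, $V$ is self-dual with $V_{(1)}\neq 0$, and we write
$$c=24k+s,\qquad k=\left[\frac{c}{24}\right],\qquad 0\leq s<24.$$
In Section~\ref{even}, we show that the highest weight vector in~(\ref{old}) can be
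chosen to be even: $\mu(V_{(0)})\leq k+1$ for $c\neq\ha$, $23\ha$
(Theorem~\ref{evenbound}). Section~\ref{shadow} supplies the missing bound for the
shadow (Theorem~\ref{shadowbound}). The last two sections contain our main result:
{\it the inequality
\begin{equation}\label{new}
\mu(V)\leq\left[\frac{c}{24}\right]+\frac12
\end{equation}
holds
\begin{itemize}
\item for $s=0$ and all $k$ (Theorem~\ref{zero});
\item for $s=\ha$ and all sufficiently large $k$ (Theorem~\ref{half});
\item for $0<s<12$ unless $k$ satisfies an explicit congruence, and for each such
$s\neq 8$ this congruence fails for infinitely many $k$
(Theorems~\ref{congruence} and~\ref{infinite}).
\end{itemize}}
\noindent
Four entries of Table~1 of~\cite{Ho08} are lowered as well. We obtain no new bound
for vertex operator algebras. For $s=8$ and $s\geq 12$, our only improvement
of~(\ref{old}) is Theorem~\ref{evenbound}.

\bigskip

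We now fix the hypotheses and collect the facts which will be used.

As in~\cite{HM}, $V$ is assumed to be simple, rational, $C_2$-cofinite,
self-contragredient and of CFT-type, and its canonically twisted modules are assumed
to have positive weights. Self-dual means that $V$ is its only irreducible module.
Let $\Fermi$ be the free fermion of central charge $\ha$. For the following three
facts see~\cite{Ho95}, Chapters~2 and~3, and~\cite{HM}.

\smallskip\noindent
(A) One has $c\in\ha\Z_{>0}$, and $V_{(0)}$ has the same modular tensor category as
the even part of $\Fermi^{\otimes 2c}$. Its irreducible modules are $V_{(0)}$,
$V_{(1)}$, $V_{(2)}$ and, for integral $c$, also $V_{(3)}$. The {\it shadow\/} $V'$
is the sum of the $V_{(i)}$ with $i\geq2$. Its weights lie in $c/8+\Z$, and the
smallest of them is denoted by $h(V')$.

\smallskip\noindent
(B) Let $T=\Fermi^{\otimes t}$ with $t\geq 3$ and $2c+t\equiv0\pmod{16}$. For a
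suitable numbering, $W=\bigoplus_iV_{(i)}\otimes T_{(i)}$ is a self-dual vertex
operator algebra, a neighbour of $V\otimes T$. In particular, it has a nondegenerate
symmetric invariant bilinear form. The lowest weight spaces of the $T_{(i)}$,
$i\geq2$, have degree $t/16$ and are the spin or half-spin representations of
$T_1=\mathfrak{so}_t$.

\smallskip\noindent
(C) Let $p=q^{1/2}$, $F(p)=\prod_{n\geq1}(1+p^{2n-1})$ and
$G(q)=\prod_{n\geq1}(1+q^n)$. There are integers $a_r$, $0\leq r\leq[c/8]$, such that
\begin{align*}
C(p):=\sum_n\dim V_{n/2}\;p^n&=F^{2c}\sum_r a_r\,(pF^{-24})^r,\\
B(q):=\sum_h\dim V'_h\;q^h&=2^{[c]}q^{c/8}G^{2c}\sum_r a_r\,(-2^{12}qG^{24})^{-r}.
\end{align*}
(The sign $(-1)^r$ is not displayed in the corresponding formula of~\cite{Ho08}, but
it is used in the numerical example given there.)

\smallskip

Let $\varphi(q)=\prod_{n\geq1}(1-q^n)$, let $P(n)$ be the number of partitions of
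$n$, and put $v(q)=(1-q)/\varphi(q)=\sum v_nq^n$. Suppose $c>1$. Then the Virasoro
subalgebra $V_\omega$ is simple with graded dimension $v(q)$, and $\mu(V)$ is the
first degree in which $V$ differs from $V_\omega$. Verma modules of positive weight
are irreducible, so $B\varphi$ has nonnegative coefficients. We will also need the
classical identities
\begin{gather}
F(p)^2=\frac{\sum_{n\in\Z}p^{n^2}}{\varphi(q)},\qquad
G(q)^2=\frac{\psi(q)}{\varphi(q)}\quad\text{with}\quad
\psi(q)=\sum_{n\geq0}q^{n(n+1)/2},\label{theta}\\
F(-p)=G(p)^{-1},\quad F(p)F(-p)=G(q)^{-1},\quad
F(p)^8-F(-p)^8=16p\,G(q)^8.\label{jacobi}
\end{gather}

For an integer $e$ define
$$E(q)=1+24\sum_{n\ {\rm odd}}\frac{nq^n}{1-q^n},\qquad
F^e=\sum_nf_e(n)p^n,\qquad \Phi_e=-F(p)^eE(-p).$$
One has $d\log(pF^{-24})=E(-p)\,dp/p$ and $d\log(qG^{24})=E(q)\,dq/q$. In particular,
$$\Phi_e=\sum_{n\geq0}\frac{24n-e}{e}\,f_e(n)\,p^n\qquad\text{for }e\neq0.$$
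Following~\cite{RS,Ho08}, we compute $a_r$ from each of the two expansions in~(C).
For a local parameter $\phi$, the residue of $\phi^i\,d\log\phi$ is $\delta_{i,0}$.
Write $[x^n]$ for the coefficient of $x^n$. Then for every $r\geq0$ and $e=24r-2c$,
\begin{equation}\label{rule}
[p^r]\;C\,\Phi_e\;=\;-a_r\;=\;
(-1)^{r+1}\,2^{\lceil e/2\rceil}\,[q^{c/8-r}]\;B\,G^eE,
\end{equation}
where $a_r=0$ for $r>c/8$.

\section{The even vertex operator subalgebra}\label{even}

Since $\mu(V)\leq\mu(V_{(0)})$, the following theorem strengthens~(\ref{old}).

\begin{theorem}\label{evenbound}
If $c\neq\ha$, $23\ha$, then
$$\mu(V_{(0)})\leq\left[\frac{c}{24}\right]+1.$$
\end{theorem}

\pf Let $r=2k+2$ and $e=24r-2c=48-2s$, so that $1\leq e\leq48$. Put
$$\Psi=\Phi_e\quad(e\leq24),\qquad\qquad
\Psi=\Phi_e-(e-24)\,p\,\Phi_{e-24}\quad(e>24).$$
Equation~(\ref{rule}) for $r$, and in the second case also for $r-1$, shows that
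$[p^r]\,C\Psi\leq0$. The coefficients of $\Psi$ are
$\Psi_n=\frac{24n-e}{e}\Delta_n$, where $\Delta_n=f_e(n)$ in the first case and
$\Delta_n=f_e(n)-ef_{e-24}(n-1)$ in the second. We claim that
\begin{equation}\label{psi}
\Psi_0=-1,\qquad \Psi_1,\,\Psi_2,\,\Psi_3\geq0,\qquad
\Psi_n\geq2\quad\text{for }n\geq4.
\end{equation}
For $e\leq24$ this is clear, because $f_1(n)\geq1$ for $n\neq2$. Here
$\Psi_2=(48-e)(e-1)/2$.

For $e>24$ one finds $\Psi_1=0$, $\Psi_2=(48-e)(47-e)/2\geq 0$ and
$\Delta_3/e=\frac{(e-1)(e-2)}{6}+1-\binom{e-24}{2}>0$. Write $f=f_{e-24}$ and let
$\sigma$ be the divisor sum. The logarithmic derivative of $F^{e-24}$ gives
$mf(m)\leq24\sum_{j=1}^m\sigma(j)f(m-j)$. From $F^e=F^{24}F^{e-24}$ we get
\begin{align*}
\Delta_{m+1}&=f(m+1)-(e-24)f(m)+\sum_{j=1}^mf_{24}(j+1)f(m-j)\\
&\geq\sum_{j=1}^m\Bigl(f_{24}(j+1)-\frac{576\,\sigma(j)}{m}\Bigr)f(m-j).
\end{align*}
For $m\geq3$ each bracket is at least $2$. For $j=1$, $2$ this follows from
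$f_{24}(2)=276$ and $f_{24}(3)=2048$. For $j\geq3$ we use
$576\,\sigma(j)/m\leq288(j+1)$ and $f_{24}(j+1)\geq\binom{j+12}{11}$; the latter
holds since all coefficients of $F^2$ are at least $1$ by~(\ref{theta}). As
$f(0)=1$, this proves~(\ref{psi}).

It follows that $\dim V_{k+1}\geq\sum_{n\geq1}\Psi_n\dim V_{k+1-n/2}$. For $k=0$ we
obtain $\dim V_1\geq\Psi_2$, which is positive since $e\neq1$, $47$, $48$. For
$k\geq1$ we obtain
$$\dim V_{k+1}\geq2(v_0+\cdots+v_{k-1})=2P(k-1).$$
Finally, $v_{k+1}\leq P(k-1)$: a partition of $k+1$ without parts $1$ can be
recovered after a smallest part $a$ has been replaced by $a-2$ parts $1$. Hence
$V_{k+1}$ is not contained in $V_\omega$. \eop

\noindent{\bf Remark:} The two exceptions are necessary, as $\Fermi$ and the shorter
Moonshine module show. The proof does not use the asymptotic Lemma~2 of~\cite{Ho08}.

\section{The conformal weight of the shadow}\label{shadow}

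Twice a shadow vector of a unimodular lattice lies in the lattice, so short shadow
vectors force a small minimal norm. The next theorem replaces this observation.

\begin{theorem}\label{shadowbound}
Let $j=[h(V')]$. If $c\equiv0\pmod 8$, then $\mu(V)\leq2j+1$. If
$c\equiv\ha\pmod8$, then $\mu(V)\leq2j+2$.
\end{theorem}

\pf Put $h=h(V')$ and $n=2j+1$, so that $2h\leq n$. Suppose that $\mu(V)>n$ in the
first case and $\mu(V)>n+1$ in the second. Then $c\neq\ha$ by~(C), and
Theorem~\ref{evenbound} gives $n\leq c/24$, respectively $n+1\leq c/24$.

\smallskip

{\it The vacuum block.} Let $U$ be the real form of $V_\omega$ with its positive
definite form, for which $\|{\bf 1}\|=1$ and $L_{-m}$ is adjoint to $L_m$. The formula
$L_{-m}\epsilon_i=(i+(m-1)h)\epsilon_{i+m}$ defines a representation of the Lie
algebra spanned by the $L_{-m}$, $m\geq1$, with $L_{-1}\epsilon_0=0$. By duality,
there are unique vectors $u_i\in U_i$ with $u_0={\bf 1}$ and
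$$L_mu_i=(i-m+(m-1)h)\,u_{i-m}\qquad(1\leq m\leq i).$$
Let $N_i=\|u_i\|^2$, so $N_0=1$ and $N_1=0$. If $2h\leq i$, the factor on the right
is nonnegative and smaller than $i(m+1)/2$. Lemma~\ref{gap} below, applied to $u_i$,
therefore gives
\begin{equation}\label{growth}
N_i<\frac13\sum_{m=2}^i(m+1)N_{i-m}\qquad\text{for }\max(2,2h)\leq i\leq c/24.
\end{equation}

{\it A four-point function.} Take $W$ as in~(B) with $T=V_{\Z^8}$ in the first case
and $T=\Fermi\otimes V_{\Z^7}$ in the second. Let $M\subset T$ be the Heisenberg
algebra of rank $\ell=8$, respectively $\ell=7$. It grades $W$ by charges, and a
vector of charge $\beta$ has degree at least $(\beta,\beta)/2$. The smallest degree
occurring with a charge in $(\Z+\ha)^\ell$ is $H=h+t/16=j+1$. It is attained by a
vector $w$ of some charge $\lambda\in\{\pm\ha\}^\ell$. Since the invariant form is
nondegenerate, there is a vector $\bar w$ of degree $H$ and charge $-\lambda$ with
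$\bar w_{(2H-1)}w={\bf 1}$.

All vectors of degree $H$ and charge $\pm\lambda$ are highest weight vectors for $M$,
for $V_\omega$ (of weight $h$) and, in the second case, for the even part $L(\ha,0)$
of $\Fermi$ (of weight $\frac1{16}$). Choose a linear form $w'$ supported in degree
$H$ and charge $\lambda$ with $w'(w)=1$. It vanishes on the images of the negative
modes of these algebras. The series
$$\Gamma(z)=w'\bigl(Y(w,1)Y(\bar w,z)w\bigr)=z^{-2H}g(z),\qquad g(z)=1+O(z),$$
is the expansion of a rational function with poles at most at $0$, $1$, $\infty$.

The rational function $w'(Y(w,x)Y(\bar w,z)Y(w,y){\bf 1})$ is translation invariant,
symmetric in $x$ and $y$, and homogeneous of the even degree $-2H$. Hence
$\Gamma(1-z)=\Gamma(z)$. The expansion of $\Gamma$ at infinity is
$\sum_iw'(\bar w_{(i-1)}w_{(2H-1-i)}w)z^{-i}$. Here $w_{(2H-1-i)}w$ has degree $i$ and
charge $2\lambda$, so it vanishes for $i<\ell/2$. Thus $\Gamma=O(z^{-4})$.

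With $\zeta=z(1-z)$, the differentials $\Gamma\,d\zeta$ and $\Gamma\,d\zeta/\zeta$ are
therefore regular at infinity, and each has the same residue at $0$ as at $1$. These
residues must vanish:
\begin{equation}\label{crossing}
[z^n]\;(1-2z)g(z)=0,\qquad\qquad[z^{n+1}]\;\frac{1-2z}{1-z}\,g(z)=0.
\end{equation}

Next we compute the beginning of $g$. In degrees below $\mu(V)$, the charge zero part
of $W$ coincides with $R=V_\omega\otimes M$, respectively
$R=V_\omega\otimes L(\ha,0)\otimes M$. For the modes $L_m$ of $V_\omega$ and $m\geq1$,
the commutator formula gives
\begin{align*}
L_mY(\bar w,z)w&=z^m\bigl(L_0+(m-1)h\bigr)Y(\bar w,z)w,\\
w'\bigl(Y(w,1)L_{-m}x\bigr)&=w'\bigl(Y(w,1)(L_0+(m-1)h)x\bigr).
\end{align*}
The same relations with $\frac1{16}$ in place of $h$ hold for $L(\ha,0)$. For $M$ one
has the usual relations of the lattice vertex operators of charge $\mp\lambda$.

The only singular vectors of $R$ are the multiples of ${\bf 1}$. So in degrees below
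$\mu(V)$ these relations determine both $Y(\bar w,z)w$ and the form
$x\mapsto w'(Y(w,1)x)$ on $R$, and each is the tensor product of the solutions for the
single factors. The factor $V_\omega$ contributes $\sum N_iz^i$ to $g$, and $M$
contributes $(1-z)^{-\ell/4}$. The factor $L(\ha,0)$ contributes the vacuum block
$(1-z)^{-1/8}\rho(z)$ of the Ising spin field~\cite{BPZ}, where
$$\rho(z)=\ha\Bigl(\sqrt{1+\sqrt z}+\sqrt{1-\sqrt z}\Bigr)
=1-\tfrac18z-\tfrac5{128}z^2-\tfrac{21}{1024}z^3-\cdots.$$
In degrees below $\mu(V)$ we thus have $g=\kappa\cdot\sum N_iz^i$, with
$\kappa=(1-z)^{-2}$ in the first case and $\kappa=(1-z)^{-15/8}\rho$ in the second.

\smallskip

{\it The first case.} Here $n\geq3$ because $h>0$. The first equation
in~(\ref{crossing}) reads $N_n=\sum_{m=2}^n(m-1)N_{n-m}$. Since $m-1\geq(m+1)/3$, this
contradicts~(\ref{growth}).

\smallskip

{\it The second case.} Write
$$(1-2z)\kappa=\sum_m d_mz^m
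=1-\tfrac14z-\tfrac{69}{64}z^2-\tfrac{459}{256}z^3-\cdots.$$
For $m\geq1$, the coefficients of $(1-2z)(1-z)^{-15/8}$ are
$b_m=-(1-\frac7{8m})\,[z^{m-1}](1-z)^{-15/8}$. They are negative and decreasing, and
$b_4<-2.7$. The nonconstant coefficients of $\rho$ are negative with sum $2^{-1/2}-1$.
Hence $d_m\leq2^{-1/2}b_m$, and so $d_m\leq-\frac74$ for all $m\geq3$.

Adding three times the first equation in~(\ref{crossing}) to the second gives
$$N_{n+1}+\tfrac{15}4N_n=\sum_{m=1}^n\gamma_mN_{n-m},\qquad
\gamma_m=-3d_m-(d_0+\cdots+d_{m+1}),$$
where $\gamma_1=\frac{69}{64}$, $\gamma_2>5.3$, and $\gamma_m\geq\frac74m+3$ for
$m\geq3$. On the other hand, (\ref{growth}) for $i=n+1$ and $i=n$ (or $N_1=0$ if
$n=1$) gives
$$N_{n+1}+\tfrac{15}4N_n<N_{n-1}+\sum_{m=2}^n\frac{19m+23}{12}\,N_{n-m}.$$
Each coefficient on the right is smaller than the corresponding $\gamma_m$, a
contradiction. \eop

It remains to prove the estimate for the Virasoro algebra. The method is borrowed from
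Bochner's technique for bounding the first eigenvalue of a Laplacian.

\begin{lemma}\label{gap}
Let $c\geq24$ and $0\leq n\leq c/24$. Then every $u\in U_n$ satisfies
$$\sum_{m=2}^n\frac{\|L_mu\|^2}{m+1}\geq\frac{cn}{32}\,\|u\|^2.$$
\end{lemma}

\pf We use induction on $n$, the cases $n\leq1$ being trivial. Let $a=12/c$, so that
$an\leq\ha$. Put $w_m=a/(m+1)$ and $K=\sum_{m=2}^nw_mL_{-m}L_m$. The operator $K$ is
positive definite on $U_n$, since $U_n$ is spanned by the images of the $L_{-m}$,
$m\geq2$. Let $u$ be a unit eigenvector with eigenvalue $\Lambda$. We have to show
$\Lambda\geq\frac38n$.

For $j$, $l$, $m\geq2$ put $x_m=\sqrt{w_m}\,\|L_mu\|$ and
$y_{j,l}=\sqrt{w_jw_l}\,\|L_jL_lu\|$. Then $\sum x_m^2=\Lambda$, and by induction
$\sum_jy_{j,l}^2\geq\frac38(n-l)x_l^2$. We expand
\begin{equation}\label{bochner}
\Lambda^2=\|Ku\|^2=\sum_{l,m}w_lw_m\langle L_lL_mu,L_mL_lu\rangle
+\sum_{l,m}w_lw_m\langle L_mu,[L_m,L_{-l}]L_lu\rangle.
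\end{equation}
By polarization, the first sum equals $\sum y_{j,l}^2-\sum_{m\geq4}\theta_mx_m^2$ with
$$\theta_m=\frac{a(m+1)}2\sum_{j+l=m}\frac{(j-l)^2}{(j+1)(l+1)}
\leq\frac{m+1}{4m}\cdot\frac{(m-3)(m-4)^2}{3(m-1)}\leq\frac{m(m-1)}{12}.$$

In the second sum, the term $l=m$ is at least $m(m-1)x_m^2$. For $l<m$, the terms
$(l,m)$ and $(m,l)$ add up to
$$S_{l,m}=2w_lw_m(m+l)\langle L_mu,L_{m-l}L_lu\rangle.$$
By the representation theory of $\mathfrak{sl}_2$, the operator $L_1$ has norm at most
$n$ in degrees up to $n$. Thus for $m\geq3$,
$$|S_{m-1,m}|\leq\frac{2an(2m-1)}{\sqrt{m(m+1)}}\,x_mx_{m-1}
\leq2x_m^2+\ha x_{m-1}^2.$$
For $j=m-l\geq2$ we have
$$|S_{l,m}|\leq2(m+l)\sqrt{\frac{w_lw_m}{w_j}}\;x_my_{j,l}
\leq\frac ln\,y_{j,l}^2+\frac{(j+1)(m+l)^2}{2(m+1)\,l(l+1)}\,x_m^2.$$
The inequality of the means gives $(j+1)(m+l)^2\leq\frac4{27}(2m+1)^3$. Summed over
$2\leq l\leq m-2$, the coefficients of $x_m^2$ therefore amount to at most
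$$\frac{(2m+1)^3(m-3)}{27(m^2-1)}\leq\frac{m(m-1)}3.$$

We insert these estimates into~(\ref{bochner}) and use
$(1-\frac ln)\sum_jy_{j,l}^2\geq\frac38(n-2l)x_l^2$. The result is
$\Lambda^2\geq\frac38n\Lambda+\sum_m\delta_mx_m^2$ with
$$\delta_2=2-\tfrac32-\ha,\qquad\delta_3=6-\tfrac94-\tfrac52,\qquad
\delta_m=\tfrac7{12}m(m-1)-\tfrac34m-\tfrac52\quad(m\geq4).$$
All $\delta_m$ are nonnegative, so $\Lambda\geq\frac38n$. \eop

\section{Central charges $c\equiv0$ and $c\equiv\frac12$ modulo $24$}

The next theorem solves the Problem posed in Section~2 of~\cite{Ho08}.

\begin{theorem}\label{zero}
If $c$ is divisible by $24$, then $\mu(V)\leq\frac c{24}+\frac12$. In other words, a
self-dual vertex operator superalgebra of such a central charge which
attains~(\ref{old}) has vanishing odd part.
\end{theorem}

\pf Suppose $\mu(V)\geq k+1$. Then $C(p)=v(p^2)+O(p^{2k+2})$. Write
$B\varphi=\sum\beta_jq^j$ with $\beta_j\geq0$. By Theorem~\ref{shadowbound},
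$\beta_j=0$ for $j<k/2$. Put
$$\sum_n X_nq^n=\frac E\varphi,\qquad\qquad
\sum_n Y_nq^n=\frac{q\,G^{24}E}{\varphi}.$$
The even part of $E(-p)$ is $E(q)$. By~(\ref{jacobi}), the odd part of $F^{24}$ is
$24p+2^{11}p^3G(q)^{24}$. So the odd part of $\Phi_{24}=(p\frac d{dp}-1)F^{24}$ is
$2^{12}p^3G(q)^{24}E(q)$. Equation~(\ref{rule}) for $r=2k$ and $r=2k+1$ now becomes
$$X_k-X_{k-1}=\sum_j\beta_jX_{k-j},\qquad\qquad
Y_k-Y_{k-1}=\sum_j\beta_jY_{k-j}.$$
Lemma~\ref{ratio} below yields
$$Y_k-Y_{k-1}\leq\frac{Y_k-Y_{k-1}}{X_k}\sum_j\beta_jX_{k-j}
=(Y_k-Y_{k-1})\Bigl(1-\frac{X_{k-1}}{X_k}\Bigr).$$
This is impossible, since $Y_k-Y_{k-1}$ and $X_{k-1}$ are positive. \eop

\noindent{\bf Remark:} For $c=24$, the odd Moonshine module attains the bound.

\begin{lemma}\label{ratio}
Let $y_n=Y_n-Y_{n-1}$. For $k\geq1$ and $0\leq d\leq k/2$ one has $y_k>0$ and
$y_kX_d\geq X_kY_d$.
\end{lemma}

\pf We first show that for $n\geq1$,
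\begin{equation}\label{yratio}
y_{n+1}\geq\Bigl(1+\frac{23}n\Bigr)y_n\qquad\text{and}\qquad
y_{n+1}\geq\Bigl(1+\sqrt{\frac{12}n}+\frac5n\Bigr)y_n.
\end{equation}
Suppose that the positive coefficients of a series $Z$ satisfy $Z_n\geq r_nZ_{n-1}$
for a decreasing sequence $r_n$. Then the same inequalities hold for the product of
$Z$ with any series having nonnegative coefficients. The series
$\sum y_{n+1}q^n=G^{24}Ev$ is such a product for $Z=(1-q)^{-24}$, because
$G=\prod_{n\ \rm odd}(1-q^n)^{-1}$. This gives the first inequality, and $y_n\geq y_1=1$.

It is also such a product for $Z=\exp(12q/(1-q))$, because
$G^{24}=\psi^{12}\varphi^{-12}$ and $-\log\varphi=\sum\sigma(n)q^n/n$. Write
$Z_n/Z_{n-1}=1+x_n/n$. The equation $(1-q)^2Z'=12Z$ gives $x_1=11$ and
$x_{n+1}=12+(n-1)x_n/(n+x_n)$. If $x_n\geq b+5$ with $b=\sqrt{12n}$, then
$$x_{n+1}\geq b+5+\frac{b+30}{n+b+5}\geq b+5+\frac6b\geq\sqrt{12(n+1)}+5.$$
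By induction, this proves~(\ref{yratio}).

As $Y_0=0$, we may assume $d\geq1$. From~(\ref{yratio}) we get
$Y_d=y_1+\cdots+y_d\leq(1+d/23)\,y_d$.

For fixed $n\geq1$ let $M_i=\sum_{l\geq1}P(n-il)$. Then $\sum_iiM_i=nP(n)$ and
$X_n=P(n)+24\sum_{i\ \rm odd}iM_i$. Since $2iM_{2i}\leq2(2i-1)M_{2i-1}$, it follows
that $8nP(n)\leq X_n\leq25nP(n)$. By~\cite{BPRZ}, for all $n\geq1$,
$$\tfrac12\leq 1-\tfrac1{2\sqrt n}<4\sqrt3\,nP(n)\,e^{-\pi\sqrt{2n/3}}<1.$$
Hence $X_k/X_d\leq\frac{25}4\prod_{n=d}^{k-1}e^{\pi/\sqrt{6n}}$. With
$\xi_n=e^{-\pi/\sqrt{6n}}\,y_{n+1}/y_n$, it is now enough to show
\begin{equation}\label{xi}
\prod_{n=d}^{k-1}\xi_n\geq\frac{25}4\Bigl(1+\frac d{23}\Bigr).
\end{equation}

One has $e^{\pi x/\sqrt6}\leq1+1.283\,x+1.33\,x^2$ for $0\leq x\leq1$. The first
inequality in~(\ref{yratio}) then gives $\xi_1>6.6$, $\xi_2>4$, and $\xi_n>2$ for
$n\leq11$. The second gives $\xi_n\geq1+1.6/\sqrt n>1$ for all $n$, so we may assume
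$k=2d$. For $d=1$, $d=2$ and $3\leq d\leq6$, the product in~(\ref{xi}) exceeds $6.6$,
$8$ and $8$, respectively, which suffices. For $d\geq7$ it is at least
$(1+1.13/\sqrt d)^d$. The first four terms of the binomial expansion already exceed
$5.3+0.63\,d$, which again suffices. \eop

In the next residue class there are no self-dual vertex operator algebras, so the
bound~(\ref{old}) itself is lowered.

\begin{theorem}\label{half}
For all sufficiently large $c\equiv\ha\pmod{24}$ one has
$\mu(V)\leq\left[\frac c{24}\right]+\frac12$.
\end{theorem}

\pf Suppose $\mu(V)\geq k+1$. Write $B\varphi=q^{1/16}\sum\beta_jq^j$ with
$\beta_j\geq0$. By Theorem~\ref{shadowbound}, $\beta_j=0$ for $j<(k-1)/2$. This time
put
$$\sum_nX_nq^n=\frac{E}{G\varphi}=\frac{E(q)}{\varphi(q^2)},\qquad\qquad
\sum_nY_nq^n=\frac{q\,G^{23}E}\varphi.$$
Although $G^{-1}$ has coefficients of both signs, we have $X_n\geq P([n/2])>0$.
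Equation~(\ref{rule}) for $r=2k$ (with $p$ replaced by $-p$) and for $r=2k+1$ gives
\begin{align*}
Q&:=[p^{2k}]\;v(p^2)G(p)E(p)=\sum_j\beta_jX_{k-j},\\
A&:=[p^{2k+1}]\;v(p^2)\Phi_{23}(p)=2^{12}\sum_j\beta_jY_{k-j}.
\end{align*}
Therefore
\begin{equation}\label{compare}
A\leq2^{12}\,Q\max_{d\leq(k+1)/2}Y_d/X_d.
\end{equation}

Let $L(n)=\pi\sqrt{n/3}$. Suppose a series with nonnegative coefficients is at most
$\exp((b+o(1))\pi^2/12x)$ at $q=e^{-x}$ as $x\to0$. Taking $x=\pi\sqrt{b/12n}$ shows
that its $n$-th coefficient is at most $\exp((\sqrt b+o(1))L(n))$. For $1/\varphi(q)$,
$v(q)$ and $G(p)$ one can take $b=2$, for $G(q)$ one can take $b=1$, and for $E$ one
can take $b=0$. Hence
$$\log Q\leq(2+o(1))L(k),\qquad\qquad\log Y_d\leq(5+o(1))L(d).$$

For lower bounds we use the classical asymptotics
$\log v_n\sim\log P(n)\sim\pi\sqrt{2n/3}$ and $\log f_1(n)\sim\pi\sqrt{n/6}$
(see~\cite{Ha} for the latter). They give $\log X_d\geq(1+o(1))L(d)$. Furthermore,
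$$A\geq\tfrac1{23}\,v_i\,f_1(n_1)\cdots f_1(n_{23})\qquad\text{whenever}\quad
2i+n_1+\cdots+n_{23}=2k+1.$$
Choosing $i$ and all $n_l$ equal to $2k/25+O(1)$ gives $\log A\geq(5+o(1))L(k)$.

If~(\ref{compare}) held for arbitrarily large $k$, we would get $5\leq2+4/\sqrt2$,
which is false. \eop

\noindent{\bf Remark:} We have not computed the threshold in Theorem~\ref{half}. The
argument does not extend to $s=1$, because
$G^{-2}E/\varphi=1+23q+q^2+94q^3-93q^4+\cdots$ has negative coefficients.

\section{Central charges between $24k$ and $24k+12$}

In this section $0<s<12$ and $e=24-2s$, so that $1\leq e\leq23$. Define the integers
$$A_e(k)=[p^{2k+1}]\;v(p^2)\Phi_e(p)
=\sum_{m=0}^kv_{k-m}\,\frac{48m+24-e}{e}\,f_e(2m+1).$$
Let $\nu(e)=\lceil e/2\rceil$ for $e\equiv0$, $\pm1\pmod8$, let $\nu(4)=4$, and let
$\nu(e)=\lceil e/2\rceil+1$ in all other cases.

Integrality of the shadow was used for single central charges in~\cite{Ho95,Ho08}, and
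for full conformal field theories in~\cite{BL}. We combine it with an evenness property
of the shadow, of the kind known in physics as Kramers degeneracy.

\begin{theorem}\label{congruence}
If $A_e(k)$ is not divisible by $2^{\nu(e)}$, then
$\mu(V)\leq\left[\frac c{24}\right]+\frac12$.
\end{theorem}

\pf Suppose $\mu(V)\geq k+1$. Equation~(\ref{rule}) for $r=2k+1$ gives
$A_e(k)=2^{\lceil e/2\rceil}D$ with the integer $D=[q^{c/8-r}]\,BG^eE$. This settles
the cases $e\equiv0$, $\pm1\pmod8$.

Take $W$ as in~(B); then $t\equiv e\pmod8$. For each $h$, the invariant form of $W$
restricts to a nondegenerate symmetric $\mathfrak{so}_t$-invariant form on
$\bigoplus_{i\geq2}(V_{(i)})_h\otimes(T_{(i)})_{t/16}$. For $t\equiv\pm2\pmod8$, the
two half-spin representations are dual to each other, so their multiplicities agree.
For $t\equiv3$, $4$, $5\pmod8$, the spin or half-spin representations are symplectic,
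so each multiplicity $\dim(V_{(i)})_h$ is even. In both cases all coefficients of $B$
are even, and so is $D$.

It remains to show $4\mid D$ for $e=4$, that is, for $c\equiv10\pmod{24}$. Let $I$ be
the difference of the characters of $V_{(2)}$ and $V_{(3)}$. By~(A), these transform
with the $S$-matrix of the lattice $D_c$, which gives $I(-1/\tau)=-I(\tau)$. The
exponents of $I$ lie in $-\frac16+\Z$. Hence $q^{1/6}\varphi^4I$ is a weakly
holomorphic modular form of weight $2$ for ${\rm SL}_2(\Z)$, and its constant term
vanishes. Now $D$ is the constant term of $q^{1/6}G^4E\cdot q^{-c/24}B$. Both
characters have even coefficients, so $I\equiv0\pmod2$ and $q^{-c/24}B\equiv I\pmod4$.
Together with $G^4E\equiv\varphi^4\pmod2$, this gives $D\equiv0\pmod4$. \eop

For $k=1$ one has $A_e(1)=(72-e)\bigl(1+(e-1)(e-2)/6\bigr)$. Table~\ref{small} lists
the resulting improvements of~\cite{Ho08}, Table~1.

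\begin{table}[ht]
\caption{New upper bounds for the minimal weight for $c\leq48$}\label{small}
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l||c|c|c|c}
c&34&34\ha&35&35\ha\\\hline
A_e(1)&136&92&70&71\\
2^{\nu(e)}&16&8&4&2\\\hline
\text{previous bound}&2&2&2&2\\
\text{new bound}&1\ha&1\ha&1\ha&1\ha
\end{array}$$
\end{table}

\begin{theorem}\label{infinite}
Let $s\in\ha\Z$ with $0<s<12$ and $s\neq8$. Then $2^{\nu(e)}\nmid A_e(k)$ for
infinitely many $k$. Hence~(\ref{new}) holds for infinitely many $c\equiv s\pmod{24}$.
\end{theorem}

\pf We first recall why $\varphi(x)$ modulo $2$ is transcendental over ${\bf F}_2(x)$.
By~(\ref{theta}), $\psi\equiv\varphi^3\pmod2$. Hence
$$\Theta(x):=\sum_{n>0\ \rm odd}x^{n^2}=x\psi(x^8)\equiv x\varphi(x)^{24}\pmod2.$$
By Christol's theorem~\cite{Ch}, the coefficients $(\vartheta_n)$ of an algebraic
series over ${\bf F}_2$ have only finitely many distinct subsequences
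$(\vartheta_{2^in+1})_{n\geq0}$. For $\Theta$ and $i\geq3$ these subsequences are all
distinct, since the least $n\geq1$ for which $2^in+1$ is a square is $2^{i-2}-1$. So
$\Theta$ and $\varphi$ are transcendental.

\smallskip

{\it Odd $e$.} We compute in ${\bf F}_2[[p]]$, where $F=\varphi(p)^{-1}$ and where
$p\frac d{dp}$ extracts the odd part of a series. With $S=\sum\sigma(n)p^n$ we obtain
$$\sum_kA_e(k)p^{2k+1}=(1+p^2)\,\varphi(p)^{-e-2}\,S.$$
Since $\sigma(n)$ is odd exactly when $n$ is a square or twice a square, one has
$S+S^2=\Theta(p)=p\varphi(p)^{24}$. If almost all $A_e(k)$ were even, we would get
$S^{24}=R\cdot(S+S^2)^{e+2}$ with $R\in{\bf F}_2(p)$. This polynomial equation for $S$
is nontrivial, as $1$ does not satisfy it. Then $S$ and $\Theta$ would be algebraic,
a contradiction.

\smallskip

{\it Even $e=2d$.} Let $\theta=\sum_{n\in\Z}q^{2n^2}$. By~(\ref{theta}),
$F^2=(\theta+2p\,\psi(q^4))/\varphi$. The binomial theorem and
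$\binom dj=\frac dj\binom{d-1}{j-1}$ show that, over the $2$-adic integers,
$$\sum_m\frac{f_e(2m+1)}e\,q^m\equiv\theta^{d-1}\psi(q^4)\,\varphi^{-d}\pmod4.$$
Let $2^i$ be the exact power of $2$ dividing $24-e$. As $e\neq8$, we have $i\leq3$ and
$i<\nu(e)$. It follows that
\begin{equation}\label{parity}
2^{-i}\sum_kA_e(k)q^k\equiv(1+q)\,\varphi^{11-d}=(1+q)\,\varphi^{s-1}\pmod2.
\end{equation}
For $s\neq1$ the right side is not a polynomial, and we are done.

For $s=1$ we have $e=22$ and work modulo $4$. There $\theta^2\equiv1$ and
$\varphi^{12}\equiv\psi(q^2)^2=\theta\,\psi(q^4)$, so that
$$\ha\sum_kA_{22}(k)q^k\equiv(1-q)\,\theta^{10}\psi(q^4)\,\varphi^{-12}
\equiv(1-q)\,\theta\pmod4.$$
Thus $8\nmid A_{22}(k)$ whenever $k=2n^2$ or $k=2n^2+1$. \eop

\noindent{\bf Remark:} For integral $s\neq8$, congruence~(\ref{parity}) gives a simple
sufficient condition. The bound~(\ref{new}) holds whenever the coefficient of $q^k$ in
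$(1+q)\prod_{n\geq1}(1-q^n)^{s-1}$ is odd.

\medskip

\noindent{\bf Problem:} Does~(\ref{new}) hold for all $k$ when $0<s<12$ and
$V_{(1)}\neq0$?

\end{document}
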